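\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Remark}{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\S{{\mathbb S}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{A short proof of the twin theorem for prime knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Boileau and Paoluzzi: a prime knot shares
its $p$-fold cyclic branched cover, for $p$ an odd prime, with at most one
other knot, and does so for at most two values of $p$. The last part of their
theorem deduces two commuting symmetries from two covers shared by the same
pair of knots. We prove it for oriented covers, and show by an example that it
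fails if orientations are ignored.
\end{abstract}

\section{Introduction}

Call two knots \emph{equivalent} when some homeomorphism of $\S^3$ carries one
onto the other. Let $M_p(K)$ denote the $p$-fold cyclic cover of $\S^3$
branched along $K$, with the orientation lifted from $\S^3$. By a theorem of
S.~Kojima \cite{Ko}, these covers distinguish two given prime knots as soon as
$p$ is large. For a fixed $p$ they need not do so. Y.~Nakanishi \cite{Na} and
M.~Sakuma \cite{Sa1} found examples by taking a link with two unknotted
components and lifting each component to the cover branched along the other.

\begin{Definition}
A \emph{$p$-twin} of a prime knot $K$ is a knot $K'$, not equivalent to $K$,
with $M_p(K')$ homeomorphic to $M_p(K)$. A \emph{rotational symmetry} of $K$ is
an orientation-preserving periodic diffeomorphism $\psi$ of $(\S^3,K)$ whose
fixed-point set is a circle disjoint from $K$. It has \emph{trivial quotient}
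if $K/\psi$ is unknotted.
\end{Definition}

Our purpose is to give a simpler proof of the main result of M.~Boileau and
L.~Paoluzzi \cite{BP}.

\begin{Theorem}\label{thm:main}
Let $K$ be a prime knot.
\begin{itemize}
\item[(i)] The knot $K$ has a $p$-twin for at most two odd primes $p$.
\item[(ii)] For each odd prime $p$, it has at most one $p$-twin up to
equivalence.
\item[(iii)] Let $p\ne q$ be odd primes, and let $K'$ be a knot not equivalent
to $K$ with $M_p(K')\cong M_p(K)$ and $M_q(K')\cong M_q(K)$ as oriented
manifolds. Then $K$ has commuting rotational symmetries of orders $p$ and $q$,
both with trivial quotient.
\end{itemize}
\end{Theorem}

The statement in \cite{BP} speaks of knots with the same cover and does not
mention orientations. In (i) and (ii) this makes no difference, because a twin
can be replaced by its mirror image. For the same reason, (iii) holds when both
homeomorphisms reverse the orientation. If only one of them does, our proof
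still gives (iii) unless $K$ has a companion of winding number $p$ or $q$. This
exception does occur, so that (iii) has to be read as above:

\begin{Theorem}\label{thm:example}
For all sufficiently large primes $p\neq q$ there is a prime knot $K_+$ with no
rotational symmetry of order $p$, and a knot $K_-$ which is both a $p$-twin and
a $q$-twin of $K_+$.
\end{Theorem}

For hyperbolic knots, Theorem \ref{thm:main} rests on a Sylow argument of
B.~Zimmermann \cite{Zi1}; see \cite{Pa2} for a recent survey. The proof for
satellite knots in \cite{BP} uses Sakuma's uniqueness theorems for symmetries
of knots \cite{Sa2}, a list of the possible Seifert pieces of the cover, and a
study of partial symmetries. It also needs a separate theorem on knots with
three rotational symmetries, proved by hyperbolic Dehn surgery. None of these
is needed here.

Instead we work in one geometric piece of the cover at a time, closed up by a
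canonical Dehn filling. The filled piece is again a cyclic branched cover of a
knot, and the deck groups of two twins can be made to commute on it. The Smith
conjecture and the equivariant Dehn lemma then show that the axes of the two
groups lie at the ends of a path of pieces, and that the branches leaving this
path have winding number $0$ or $\pm p$. All three assertions follow from this
picture.

Several ideas are borrowed. The Sylow argument is Zimmermann's. From \cite{BP}
we take the propagation of commutation along the $JSJ$-tree, the observation
that two of three commuting rotations share an axis, and the plan for (iii) of
comparing a companion in the two covers. Deck groups acting on single pieces
are also studied in \cite{BPZ} and \cite{BFMPZ}, and Lemma \ref{lem:pgroup} is
a variant of results in \cite{Zi1} and \cite{BFMPZ}. The proof of Theorem
\ref{thm:main} occupies Sections 2 and 3 and does not depend on Section 4,
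where Theorem \ref{thm:example} is proved.

\section{Rotations of the geometric pieces}

All actions are smooth, faithful and orientation-preserving. A \emph{rotation}
of $\S^3$ is a non-trivial periodic diffeomorphism with fixed points. We use
the following classical results.

\begin{itemize}
\item[(A)] The fixed-point set, or \emph{axis}, of a rotation of $\S^3$ is a
trivial knot \cite{MB}. A finite cyclic group containing a rotation is
conjugate into $SO(4)$ \cite{BoP}, so its rotations have at most two axes.

\item[(B)] If a finite group acts on a compact $3$-manifold, and acts freely on
a union of disjoint null-homotopic simple closed curves in the boundary, then
these curves bound an invariant family of disjoint discs \cite{MY}.

\item[(C)] Let a finite cyclic group act on a hyperbolic $3$-manifold of finite
volume, with fixed points if the manifold is closed. Then it is conjugate to a
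group of isometries by a diffeomorphism homotopic to the identity, and isotopic
to the identity if there are cusps \cite{BoP}. If a Seifert manifold has
non-empty boundary and a base of negative Euler characteristic, its fibration
is unique up to isotopy, and any finite group action preserves such a fibration
\cite{JS,MS}.

\item[(D)] Given disjoint exteriors of non-trivial knots in $\S^3$, replace
each by a solid torus whose meridian is the longitude of the knot. The result
is $\S^3$. The cores form a trivial link, whose longitudes are the meridians of
the knots \cite[\S2]{Bu}.
\end{itemize}

We also use two elementary facts. First, a group of odd order which preserves a
two-sided torus and a slope on it acts on the torus faithfully and, in suitable
coordinates, by translations. Hence a group of odd order which preserves a
circle is abelian of rank at most $2$. Actions are always extended radially
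over solid tori. Second, if a knot is invariant under a rotation of prime order
$p$ and misses the axis, its linking number with the axis is prime to $p$.

\medskip

By (A) the trivial knot has no twins. So let $K$ be a non-trivial prime knot,
$p$ an odd prime and $M=M_p(K)$, a rational homology sphere \cite{Go}. We recall
the geometry of $M$. The $JSJ$-pieces of the exterior $E(K)$ are hyperbolic
manifolds, torus knot exteriors, cable spaces or composing spaces. The
\emph{root} $X$, that is, the piece containing $\partial E(K)$, is not a
composing space \cite{JS,Bu}. Put $K$ back into $X$ as a singular circle of
order $p$. If $X$ is Seifert fibred, so is the resulting orbifold. If $X$ is
hyperbolic, the orbifold is irreducible and atoroidal, since a sphere meets $K$
an even number of times. It is then hyperbolic, unless $K$ is the figure-eight
knot and $p=3$, in which case it is Euclidean \cite{BoP,Du}.

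It follows that $M$ is irreducible and is not $\S^3$, so the twins of $K$ are
prime and non-trivial. If $K$ is a satellite, the $JSJ$-decomposition of $M$ is
the preimage of that of $E(K)$. Each Seifert piece of $M$ has a base of
negative Euler characteristic, and carries a circle action which commutes with
the deck transformations preserving it.

If $K$ is the $(a,b)$ torus knot, $M$ fibres over a sphere with cone points of
orders $(a,b,p)$ when $p\nmid ab$, and of orders $(a/p,b,\dots,b)$, with $p$
entries $b$, when $p\mid a$. This orbifold is not Euclidean, is determined by
$M$, and determines $\{a,b\}$. So torus knots have no $p$-twins and the
figure-eight knot has no $3$-twin (compare \cite{Pa1}). We discard these cases.
Thus $X$ is hyperbolic or a cable space, and $M$ is either hyperbolic, and
counts as a single piece, or has a non-trivial $JSJ$-decomposition.

\medskip

As in \cite{BFMPZ}, a group $H$ of order $p$ acting on a closed $3$-manifold is
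\emph{hyperelliptic} if its axis $\Fix(H)$ is a circle and the quotient is
$\S^3$. For $H$ acting on $M$, let $K_H$ be the image of the axis. The knot $K$
and its $p$-twins are knots of this form.

We thicken the $JSJ$-tori of $M$ to collars, so that the pieces are disjoint.
After an isotopy, every hyperelliptic group permutes the pieces and the
collars. Diffeomorphisms given on the two sides of a collar extend across it if
they agree on its homology. Every $JSJ$-torus $T$ separates $M$ into two
\emph{branches}, so the dual graph is a tree. For a branch $W$, let
$\lambda(W)$ be the slope on $\partial W$ which vanishes in $H_1(W;\Q)$. The
\emph{branches of a piece} are the components of its complement.

\begin{Lemma}\label{lem:torus}
Let $H$ be hyperelliptic. Let $W$ and $W'$ be the branches bounded by a
$JSJ$-torus $T$, with $\Fix(H)\subset W$. The image of $W'$ in $M/H$ is the
exterior $E$ of a non-trivial knot. Let $w$ be its \emph{winding number}, the
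linking number of $K_H$ with a meridian of $E$.
\begin{itemize}
\item[(i)] If $p\mid w$, then $H$ moves $T$ and $W'$ projects homeomorphically
onto $E$.
\item[(ii)] If $p\nmid w$, then $H$ preserves $T$ and acts on it by
translations along $\lambda(W)$. The slopes $\lambda(W)$ and $\lambda(W')$
cover the meridian and the longitude of $E$, and form a basis of $H_1(T;\Z)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The cover of $E$ is given by the map $H_1(E)\to\Z/p$ which sends the meridian
to $w$ and the longitude to $0$. In case (ii), the meridian has connected
preimage, which bounds the preimage of a meridian disc of the solid torus
$W/H$. A lift of the longitude bounds a lift of a Seifert surface.
\end{proof}

For a piece $V$, let $\hat V$ be the closed manifold obtained by replacing each
branch $W$ of $V$ by a solid torus with meridian $\lambda(W)$. The core of this
solid torus is called the \emph{core} of $W$.

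\begin{Lemma}\label{lem:filling}
A hyperelliptic group $H$ preserving $V$ induces a hyperelliptic group on
$\hat V$. Its axis $C_H$ is $\Fix(H)$ if this lies in $V$, and otherwise is the
core of the branch containing $\Fix(H)$. Let $\pi_H\colon\hat V\to\S^3$ be the
quotient map, $k_H=\pi_H(C_H)$, and $U_H$ the image of the cores other than
$C_H$. Then $U_H$ is a trivial link, and the exterior of $k_H\cup U_H$ is a
$JSJ$-piece of $E(K_H)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:torus}, $H$ rotates the solid torus which replaces a branch
containing $\Fix(H)$, and acts freely on the union of the other solid tori. In
the quotient, the first replacement exchanges a solid torus for one with the
same meridian. The others are the replacements described in (D).
\end{proof}

\begin{Lemma}\label{lem:disc}
Let $\psi$ be a rotation of $\S^3$ of odd prime order, with axis $A$, which
preserves a trivial link $U$. Let $U_j\ne A$ be a component of $U$. Then a
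longitude of $U_j$ bounds a disc in the exterior of $U$ which is invariant and
meets $A$ once if $\psi(U_j)=U_j$, and misses $A$ otherwise.
\end{Lemma}

\begin{proof}
By (B), a longitude bounds a disc whose translates are equal to it or disjoint
from it. If the disc meets $A$, it is invariant; then it meets $A$ once and
$U_j$ is invariant. If it misses $A$, then $\lk(U_j,A)=0$, so $U_j$ is not
invariant.
\end{proof}

\begin{Lemma}\label{lem:pgroup}
Let $P$ be a finite $p$-group acting on a closed $3$-manifold and containing a
hyperelliptic group $H$. Then $P$ is abelian, and at most two of its subgroups
of order $p$ have fixed points.
\end{Lemma}

\begin{proof}
The normaliser $Q$ of $H$ preserves $\Fix(H)$, so it is abelian of rank at most
$2$. Suppose that a subgroup $H'\neq H$ of $Q$ has order $p$ and has fixed
points. Then $HH'$ is the subgroup of all elements of order dividing $p$ in
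$Q$. It induces a rotation of the quotient sphere, whose axis $A$ does not
depend on $H'$. The closed $1$-manifold $\Fix(H')$ is $H$-invariant and
projects into the circle $A$, so it is the whole preimage of $A$. Point
stabilisers of odd order are cyclic, so this determines $H'$.

The normaliser of $Q$ in $P$ therefore permutes a set of at most two subgroups,
one of which is $H$. Having odd order, it normalises $H$. So $Q$ is its own
normaliser in the $p$-group $P$, and $Q=P$.
\end{proof}

The next result is a Sylow theorem for one piece.

\begin{Proposition}\label{prop:sylow}
Let $V$ be a piece of $M$, and let $S$ be empty or a component of $\partial V$.
Let $D$ be the group of orientation-preserving diffeomorphisms of $M$ which
permute the pieces, preserve $V$ and $S$, and act trivially on $H_1(S)$. The
hyperelliptic groups preserving $V$ and $S$ can be conjugated, each by an
element of $D$, so that on $V$ they commute and define at most two distinct
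groups.
\end{Proposition}

\begin{proof}
These groups lie in $D$ by Lemma \ref{lem:torus}. It is enough to conjugate
their restrictions into one finite $p$-group $P$ of restrictions to $V$ of
elements of $D$. Indeed, such a group permutes the slopes $\lambda(W)$, so it
acts on $\hat V$, and Lemmas \ref{lem:filling} and \ref{lem:pgroup} apply.

If $V$ is hyperbolic, its isometries which extend to elements of $D$ form a
finite group. By (C) and Sylow's theorem, we can take for $P$ a Sylow
$p$-subgroup of it.

Let $V$ be Seifert fibred, and fix a circle action along the fibres. The base
$B$ is planar, since $b_1(M)=0$. Let $D_0\subset D$ consist of the elements
which commute with the circle action on $V$. By uniqueness of the fibration, we
may assume that our hyperelliptic groups lie in $D_0$. Call the cone points and
boundary circles of $B$ \emph{special}, and call their $D_0$-orbits
\emph{types}.

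\begin{Claim}\label{cl:lift}
An orientation-preserving diffeomorphism $g$ of $B$ which preserves each type
is induced by an element of $D_0$.
\end{Claim}

In each $D_0$-orbit of tori of $\partial V$, choose a torus $T$ and a curve
$s\subset T$ meeting each fibre once. For each $T'$ in the orbit, choose
$f_{T'}\in D_0$ carrying $T$ to $T'$. Fill $V$ along the curves $f_{T'}(s)$ to
get a closed manifold with a circle action. Since $g$ respects the Seifert
invariants, it lifts to an equivariant diffeomorphism of this manifold
\cite{Or}. The lift preserves $V$, and on $H_1(T')$ it agrees with
$f_{g(T')}f_{T'}^{-1}$. So its restriction to $V$ extends over the branches to
an element of $D_0$. This proves the claim.

\smallskip

A group of order $p$ in $D_0$ which is trivial on $B$ acts on $V$ as the
subgroup $\Z/p$ of the circle. If all our groups do so, take $P=\Z/p$.
Otherwise, fix one of them, $\langle h\rangle$, inducing $\rho\ne\mathrm{id}$
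on $B$, and let $P$ be generated by $h|_V$ and $\Z/p$. Let $\langle h'\rangle$
be another, inducing $\rho'\neq\mathrm{id}$.

Collapse the boundary circles of $B$ to points, so that $\rho$ and $\rho'$
become rotations of a sphere. The number of fixed points of a given type is at
most $2$, and is congruent modulo $p$ to the number of points of that type. It
is therefore the same for $\rho$ and $\rho'$. So there is an
orientation-preserving diffeomorphism between the two quotient spheres which
matches branch points and types. It lifts to a diffeomorphism of $B$
conjugating $\langle\rho'\rangle$ to $\langle\rho\rangle$. By Claim
\ref{cl:lift} we may assume that $\rho'=\rho$. Then $h'(x)=u(\bar x)\cdot h(x)$
on $V$, for a map $u\colon B\to S^1$, where $\bar x$ is the image of $x$ in $B$.

The diffeomorphism $h'h^{-1}$ preserves each branch $W$ of $V$, and hence the
slope $\lambda(W)$. So $u$ has degree $0$ on the corresponding boundary circle,
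unless $\lambda(W)$ is the fibre. This exception occurs for at most one branch,
since two such branches would give a non-zero class in $H_2(M;\Q)$. The degrees
add up to $0$, so they all vanish, and $u=e^{i\theta}$ for a real function
$\theta$. Since $h^p=h'^p=\mathrm{id}$, the sum
$\sum_{k=0}^{p-1}\theta\circ\rho^k$ is a constant $pc$ with $e^{ipc}=1$. Put
\[
v=\frac1p\sum_{k=0}^{p-1}k\,(\theta-c)\circ\rho^k ,
\qquad\text{so that}\qquad v\circ\rho-v=\theta-c .
\]
The map $x\mapsto e^{iv(\bar x)}\cdot x$ is isotopic to the identity, so it
extends to an element of $D$. On $V$ it conjugates $e^{ic}h\in P$ to $h'$.
\end{proof}

\section{Comparing a knot with its twins}

An automorphism of odd order of a finite tree fixes the centre of the tree
pointwise. So there is a \emph{central piece} of $M$ which is preserved by all
hyperelliptic groups.

\begin{Proposition}\label{prop:path}
Let $H$ and $H'$ be hyperelliptic groups of $M$.
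\begin{itemize}
\item[(i)] Suppose that they preserve a piece and coincide on it, or that they
preserve a $JSJ$-torus and their axes lie on the same side of it. Then $K_H$
and $K_{H'}$ are equivalent.
\item[(ii)] Suppose that $K_H$ and $K_{H'}$ are not equivalent. After
conjugating $H'$ by an orientation-preserving diffeomorphism, the pieces
preserved by both groups form a path $V_0,\dots,V_d$ with $\Fix(H)\subset V_0$
and $\Fix(H')\subset V_d$. On each $V_i$ the groups commute and are distinct.
\end{itemize}
\end{Proposition}

\begin{proof}
Call a piece or a torus \emph{common} if both groups preserve it. The common
pieces form a subtree. We start with two observations.

Suppose that the groups commute on a common piece $V$. Apply Proposition
\ref{prop:sylow} to an adjacent common piece, with $S$ the torus facing $V$. It
allows us to conjugate $H'$ so that the groups commute on that piece too. The
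conjugating map is trivial on $H_1(S)$, so it can be taken to be the identity
on the side of $S$ containing $V$. Working away from $V$, we make the groups
\emph{commute on all common pieces, without changing them on $V$}.

Next, let the groups commute on $V$, and let $T\subset\partial V$ be common.
The group $HH'$ acts faithfully on $T$ by translations, so Lemma
\ref{lem:torus}(ii) gives:
\begin{equation}\label{eq:side}
H=H' \text{ on } V \iff \text{the two axes lie on the same side of } T.
\end{equation}

\noindent\textbf{Part (i).} The second hypothesis reduces to the first, by
Proposition \ref{prop:sylow} with $S$ the given torus and by \eqref{eq:side}.
So let $H=H'$ on $V$, and make the groups commute on all common pieces.
Applying \eqref{eq:side} on both sides of each common torus, we see that they
coincide on all these pieces. A torus on the boundary of their union is not
common, so it is moved by both groups. Hence the common pieces contain both
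axes, and the remaining branches are permuted freely, with the same orbits. The
pairs $(M/H,K_H)$ and $(M/H',K_{H'})$ are thus built from the same blocks: the
quotients of the common pieces, and one branch from each orbit. The gluing maps
agree on rational homology, so they are isotopic.

\smallskip

\noindent\textbf{Part (ii).} Make the groups commute on the central piece, and
then on all common pieces. By (i) they are distinct on each. If $V$ is common,
$H'$ preserves the circle $C_H\subset\hat V$. So if $\Fix(H)$ is not in $V$,
the next piece in the direction of $\Fix(H)$ is common as well. Hence the piece
containing $\Fix(H)$ is common, and likewise for $\Fix(H')$. By (i), every
common torus separates the axes, so the subtree is the path between these two
pieces.
\end{proof}

In the situation of (ii), let $V=V_i$. The group $H'$ induces a rotation of
$\hat V/H=\S^3$ which preserves $k_H$ and $U_H$ and has axis $\pi_H(C_{H'})$.
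The same holds with $H$ and $H'$ exchanged.

\begin{Lemma}\label{lem:side}
Let $W$ be a branch of $V=V_i$ containing neither axis, and let $c$ be its
core.
\begin{itemize}
\item[(i)] Neither $H$ nor $H'$ preserves $W$.
\item[(ii)] The numbers $\lk(\pi_H(c),k_H)$ and $\lk(\pi_{H'}(c),k_{H'})$ are
both $\pm p$ if $c$ has non-trivial stabiliser in $HH'$, and are both $0$
otherwise.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\psi'$ be the rotation of $\hat V/H'$ induced by $H$. The curve
$\pi_{H'}(c)$ is a component of $U_{H'}$ other than the axis of $\psi'$.

(i) Suppose, by symmetry, that $H$ preserves $W$. Then $H'$ does not, since
$\partial W$ is not common. So $W$ projects homeomorphically onto the exterior
of a non-trivial knot in $M/H'$. The curve $\pi_{H'}(c)$ is $\psi'$-invariant,
so by Lemma \ref{lem:disc} it has an invariant longitude. By (D), this
longitude is a meridian of the knot exterior $W$. Thus $H$ acts on $W$ and
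preserves a meridian curve. This action extends to a rotation of $\S^3$ about
the non-trivial knot, contradicting (A).

(ii) By (i), both quotient maps are injective on $c$. The preimage of $k_H$
under $\pi_H$ is $C_H$ with multiplicity $p$. The preimage of $\pi_{H'}(C_H)$
under $\pi_{H'}$ is $C_H$ with multiplicity $1$. Computing in the rational
homology sphere $\hat V$, we get
\[
\lk(\pi_H(c),k_H)=p\,\lk(c,C_H)=p\,\lk(\pi_{H'}(c),\pi_{H'}(C_H)).
\]
By Lemma \ref{lem:disc}, the last linking number is $\pm1$ if $\pi_{H'}(c)$ is
$\psi'$-invariant, and $0$ otherwise. Invariance means that $c$ has non-trivial
stabiliser in $HH'$. Exchanging $H$ and $H'$ gives the other number.
\end{proof}

We now compare different primes. Let $E_1,\dots,E_n$ be the knot exteriors
attached to the root $X$ of $E(K)$, and let $w_1,\dots,w_n$ be their winding
numbers. Replacing them as in (D) exhibits $X$ as the exterior of a link
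$k\cup U$, where $k$ comes from $K$, the link $U=U_1\cup\dots\cup U_n$ is
trivial, and $\lk(U_j,k)=w_j$.

Suppose that $K$ has a $p$-twin. Let $H$ and $H'$ be the deck groups of $K$ and
of the twin, placed as in Proposition \ref{prop:path}(ii). For $V=V_0$, the
link $k_H\cup U_H$ is $k\cup U$. So $H'$ induces a rotation $\psi_p$ of
$(\S^3,k,U)$ of order $p$. Its axis $A_p$ is a component of $U$ exactly when
$d\geq1$. Lemmas \ref{lem:torus} and \ref{lem:side} give:
\begin{equation}\label{eq:winding}
\begin{cases}
p\nmid w_j & \text{if } U_j=A_p,\\
w_j=\pm p & \text{if } U_j\neq A_p \text{ and } \psi_p(U_j)=U_j,\\
w_j=0 & \text{if } \psi_p(U_j)\ne U_j.
\end{cases}
\end{equation}

We may assume that the rotations $\psi_p$ for different primes commute. Indeed,
by (C) we can conjugate each of them by an isotopy of $X$, which lifts to
$M_p(K)$, so that it becomes an isometry or preserves a fixed fibration. If $X$
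is hyperbolic, the $\psi_p$ are then translations on the cusp of $K$, so they
commute there and hence on $X$. If $X$ is a cable space, they fix the three
special points of the base. So they act trivially on it, and can be conjugated
into one circle action.

\begin{Lemma}\label{lem:axes}
If $K$ has a $p$-twin and a $q$-twin, for distinct odd primes $p$ and $q$, then
$A_p\neq A_q$.
\end{Lemma}

\begin{proof}
Suppose that $A_p=A_q$, and consider the piece $V=V_0$ of $M_p(K)$. The lifts
of $\langle\psi_p,\psi_q\rangle$ to $\hat V$ form a group of order $p^2q$, which
preserves $C_H$ and so is abelian. It contains $H'$ and an element $\varphi$ of
order $q$. On the circle $C_{H'}$, the map $\varphi$ covers the identity of
$A_p$, so it agrees there with an element of $H$. As $p\neq q$, it fixes
$C_{H'}$ pointwise. Thus $\varphi$ induces a rotation of $\hat V/H'=\S^3$ with
axis $k_{H'}$, which preserves $U_{H'}$.

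The exterior of $k_{H'}\cup U_{H'}$ has incompressible boundary, and $k_{H'}$
is unknotted by (A). So $U_{H'}$ has a component. By Lemma \ref{lem:disc}, this
component bounds a disc which misses the rest of $U_{H'}$ and meets $k_{H'}$ at
most once. By incompressibility it meets $k_{H'}$ exactly once, so the linking
number is $\pm1$. But the corresponding branches of $V$ contain neither axis,
and Lemma \ref{lem:side} gives $0$ or $\pm p$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}(i).}
Twins for three odd primes would give three rotations generating a cyclic
group. Their axes are distinct by Lemma \ref{lem:axes}, which contradicts (A).
\qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:main}(ii).}
Consider three hyperelliptic groups of $M$. By Proposition \ref{prop:sylow},
two of them coincide on the central piece after conjugation. By Proposition
\ref{prop:path}(i), the corresponding knots are equivalent. \qed

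\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:main}(iii).}
There are two cases. We construct the symmetries in the first, and show that
the second cannot occur.

\medskip

\noindent\textbf{Case (a):} \emph{all $w_j$ vanish.} By \eqref{eq:winding}, the
cyclic group $G=\langle\psi_p,\psi_q\rangle$ permutes the $U_j$ freely, and
both axes lie in $X$. The branches of $V_0\subset M_p(K)$ are copies of the
$E_j$, and $H'$ permutes them. So $\psi_p|_X$ extends over every $E_j$, and
similarly so does $\psi_q|_X$. Choose one $E_j$ in each $G$-orbit, and
extensions $g_j\colon E_j\to g(E_j)$ of the elements $g\in G$, with
$1_j=\mathrm{id}$. Let $g$ act on $g'(E_j)$ as $(gg')_j\circ(g'_j)^{-1}$. This
defines an action of $G$ on $(\S^3,K)$, in which $\psi_p$ and $\psi_q$ are
commuting rotational symmetries.

The new group $\langle\psi_p\rangle$ lifts to a group $H''$ acting on $M_p(K)$,
which commutes with $H$ and equals $H'$ on $V_0$. Both $H'$ and $H''$ permute
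the branches of $V_0$ freely, so $M_p(K)/H''\cong M_p(K)/H'=\S^3$. The group
$H$ induces a rotation of this sphere, and $K/\psi_p$ is the image of its axis
in the quotient. By (A), $K/\psi_p$ is trivial. The same argument applies to
$q$.

\medskip

\noindent\textbf{Case (b):} \emph{some winding number, say $w_1$, is not zero.}
By \eqref{eq:winding}, $U_1$ is invariant under $\psi_p$ and $\psi_q$. It
cannot be both axes, by Lemma \ref{lem:axes}, and $w_1$ cannot be both $\pm p$
and $\pm q$. Exchanging $p$ and $q$ if necessary, we get $U_1=A_q$ and
$w_1=\pm p$.

\begin{Claim}\label{cl:companion}
A knot exterior $E_1'$ with winding number $\pm p$ is attached to the root of
$E(K')$, and there is a diffeomorphism $\alpha\colon E_1\to E_1'$ which
preserves orientations and meridians.
\end{Claim}

The invariant knot $U_1$ links $A_p$, so $A_p$ is not a component of the
trivial link $U$. Hence $d=0$ in $M_p(K)$, and $V_0$ contains both axes. Take a
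branch of $V_0$ lying over $E_1$, with core $c$. By Lemma \ref{lem:side}, it
projects homeomorphically both onto $E_1$ and onto a knot exterior $E_1'$ as
required. This defines $\alpha$. By (D), the meridians of $E_1$ and $E_1'$ are
the longitudes of $\pi_H(c)$ and $\pi_{H'}(c)$. Each of these two knots is the
full preimage of the same knot $\bar c$ in $\hat V_0/HH'=\S^3$. Lifting a
Seifert surface of $\bar c$ shows that both longitudes cover the longitude of
$\bar c$, so they correspond under $\alpha$. This proves the claim.

\smallskip

From now on we work in $M=M_q(K)$, and $H$, $H'$ and $V_0,\dots,V_d$ refer to
this cover. Here $d\ge1$, because $A_q=U_1$. Let $T$ be the torus between $V_0$
and $V_1$, bounding branches $W\supset V_0$ and $B$. Let $T'$ be the torus
between $V_d$ and $V_{d-1}$, bounding branches $W'\supset V_d$ and $B'$.

By Lemma \ref{lem:side}(i), the $V_i$ are the only pieces preserved by $H$, and
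the only pieces preserved by $H'$. The winding numbers of $E_1$ and $E_1'$ are
prime to $q$, so Lemma \ref{lem:torus} gives $E_1=B/H$ and $E_1'=B'/H'$.
Isotope $\alpha$ to respect the $JSJ$-decompositions, and lift it to an
orientation-preserving diffeomorphism $\phi\colon B\to B'$ conjugating $H$ to
$H'$. It sends the path $V_1,\dots,V_d$ of $H$-invariant pieces to the path
$V_{d-1},\dots,V_0$. So $\phi(W')=W$, and $\phi$ preserves the region $N$
between $W$ and $W'$, exchanging its ends $T$ and $T'$. (If $d=1$, then $N$ is
a collar.)

\begin{Claim}\label{cl:square}
The map $\phi^2$ is the identity on $H_1(T)$.
\end{Claim}

We have $\phi(\lambda(W'))=\lambda(W)$ because $\phi(W')=W$, and
$\phi(\lambda(W))=\lambda(W')$ because $\alpha$ preserves meridians. So $\phi$
extends to the filling $\hat N$ of $N$ along these two slopes, and exchanges
the two cores. As in Lemma \ref{lem:filling}, $H$ is hyperelliptic on $\hat N$.
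One core is its axis and the other is invariant, so their linking number is not
zero. Since $\phi$ preserves the orientation of $\hat N$, it preserves this
number. Hence $\phi^2$ preserves the orientation of each core. On $T$ it
therefore fixes the oriented meridian of the core. It also preserves the
rational longitude of the core and has determinant $1$. This proves the claim.

\smallskip

By Claim \ref{cl:square}, the maps $\phi\colon B\to B'$ and
$\phi^{-1}\colon W\to W'$ agree on $H_1(T)$, so they combine to give a
diffeomorphism $\Phi$ of $M$. The groups $\Phi H\Phi^{-1}$ and $H'$ both
preserve $T'$ and have their axes in $W'$. By Proposition \ref{prop:path}(i),
$K$ and $K'$ are equivalent, contrary to the hypothesis. \qed

\begin{Remark}
Orientations were used only in case (b), after finding a companion of $K$ with
winding number $p$ or $q$. If there is no such companion, the conclusion of
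(iii) holds as soon as $K$ has some $p$-twin and some $q$-twin.
\end{Remark}

\section{An example}

We prove Theorem \ref{thm:example} by realising case (b) with a map $\phi$
which reverses the orientation. As in Zimmermann's examples \cite{Zi2}, we
start from a link with three components.

\begin{Lemma}\label{lem:link}
There is an oriented hyperbolic link $L=L_1\cup L_2\cup L_3$ such that:
\begin{itemize}
\item[(i)] any two components form a Hopf link with linking number $1$;
\item[(ii)] an orientation-preserving diffeomorphism $\tau$ of $(\S^3,L)$
exchanges $L_1$ and $L_2$ and reverses the orientation of $L$;
\item[(iii)] a diffeomorphism of $\S^3$ which maps each $L_i$ to itself
preserves the orientations of $\S^3$ and of each $L_i$.
\end{itemize}
\end{Lemma}

\begin{proof}
The pure braid group on three strands is the product of its centre
$\langle\Delta^2\rangle$ and the free group on $x=\sigma_1^2$ and
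$y=\sigma_2^2$. Let $b=xyx^{-1}y^{-1}$. Let $L$ be the closure of $\Delta^2b^n$
for large $n$, with $L_3$ the middle strand, and let $A$ be the braid axis.
Deleting any strand kills $b$, which gives (i). A half-turn in the plane of the
diagram reads a braid backwards and exchanges $x$ and $y$. It turns $b$ into
$x^{-1}y^{-1}xy$, which is conjugate to $b$ by a pure braid. This gives (ii).

The braid $b$ is pseudo-Anosov, since its image in $SL_2(\Z)$ has trace $18$.
So its mapping torus $Y$ is hyperbolic \cite{Th2}. The exterior of $L$ is an
$n$-fold cyclic cover of a filling of $Y$ along a slope $nt\pm\partial$, where
$\partial$ is the outer boundary of the fibre and $t$ is a section. The
preimage of the core is $A$. For large $n$ the filling is hyperbolic, its core
is a geodesic of length $O(n^{-2})$, and its other closed geodesics have length
bounded below \cite{Th1,NZ}. So $L$ is hyperbolic, and $A$ is the unique
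shortest closed geodesic in its complement.

Let $f$ be as in (iii). By (i), $f$ preserves the orientation of $\S^3$, and
either preserves the orientations of all the $L_i$ or reverses them all.
Suppose that it reverses them. By Mostow rigidity we may assume that $f(A)=A$,
and then $f$ reverses $A$ too. Compose $f$ with the half-turn which reads the
braid backwards and keeps the positions of the strands. We find that the
closures of $\Delta^2b^n$ and of its reverse are isotopic in the complement of
$A$, respecting the labels of the components. So the two braids are conjugate
by a pure braid. The reverse of $b$ is $y^{-1}x^{-1}yx$, a conjugate of
$b^{-1}$. Thus $b^n$ is conjugate to its inverse in a free group, which is
impossible.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:example}.}
Take the $\Z/a_1\oplus\Z/a_2\oplus\Z/a_3$-cover of $\S^3$ branched along $L$
with order $a_i$ over $L_i$. By Lemma \ref{lem:link}(i), it is $\S^3$ when some
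$a_i$ is $1$. Let $Y(a_1,a_2,a_3)$ be the exterior of the preimage of $L_3$ in
this cover. Each of its boundary tori has a basis $(m,l)$ covering the meridian
and the longitude of $L_3$.

The manifold $R=Y(1,p,q)$ is a solid torus with meridian $l$. The preimage of
$L_1$ is a knot $k\subset R$ with winding number $p$. The manifold $E=Y(q,p,1)$
is a knot exterior with meridian $m$ and longitude $l$. Both $R\setminus k$ and
$E$ are regular covers of orbifolds obtained by filling the exterior of $L$.
These are hyperbolic for large $p$ and $q$ \cite{Th1}. Reverse the orientation
of $E$, and glue it to $R$ by one of the two maps
\[
g_\pm\colon\quad m\mapsto\pm l,\qquad l\mapsto\mp m .
\]
The result is $\S^3$, and $k$ becomes a knot $K_\pm$. Its exterior has two
pieces, both hyperbolic, so $K_\pm$ is prime.

\medskip

\noindent\textbf{The covers are homeomorphic.} The manifold $M_p(K_\pm)$ is
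$Y(p,p,q)$ with $p$ copies of $E$ attached by $g_\pm$. The map $\tau$ lifts to
$Y(p,p,q)$ and sends $(m,l)$ to $(-m,-l)$. Since $g_-=-g_+$, we get
$M_p(K_+)\cong M_p(K_-)$. The manifold $M_q(K_\pm)$ consists of two oppositely
oriented copies of $Y(q,p,q)$, glued by $g_\pm$. Since $g_-=g_+^{-1}$,
exchanging the copies gives an orientation-reversing homeomorphism
$M_q(K_+)\to M_q(K_-)$.

\medskip

\noindent\textbf{The knots are not equivalent.} An equivalence can be isotoped
to restrict to homeomorphisms of $R\setminus k$ and of $E$. These preserve the
slopes $m$ and $l$, and are homotopic to isometries. On the common torus, the
deck group of $R\setminus k$ is generated by the translations $m/q$ and $l/p$,
and that of $E$ by the translation $l/pq$. So both isometries normalise the
deck groups, and descend to symmetries of $(\S^3,L)$. These preserve each
$L_i$, since the components correspond to distinguished cusps or to singular
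circles of different orders. By Lemma \ref{lem:link}(iii), both isometries fix
the classes $m$ and $l$. This is incompatible with $g_-=-g_+$.

\medskip

\noindent\textbf{There is no rotational symmetry of order $p$.} Such a symmetry
of $K_+$ would preserve the $JSJ$-torus, after an isotopy, and act freely on
it. If its axis lay in $R$, it would be a core of this knotted solid torus,
contrary to (A). If its axis lay in $E$, its linking number with $K_+$ would be
a multiple of the winding number $p$, which is also impossible. \qed

\end{document}
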